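\documentclass[12pt, oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1in, right=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sinf}{\mathcal{S}^{\infty}}
\newcommand{\linf}{L^{\infty}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\bmoh}{\mathrm{bmo}^{1/2}}
\newcommand{\tri}{\mathbf{T}}
\newcommand{\apb}{\mathbf{A}}
\newcommand{\mal}{\mathbf{M}_0}
\newcommand{\norm}[1]{\lVert #1\rVert}

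\begin{document}

\title{A Short Proof of Well-Posedness for non-Markovian\\
Triangular Quadratic BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jackson and
\v{Z}itkovi\'c on triangular quadratic BSDE systems. Existence and uniqueness
are derived from It\^o's formula, martingale representation and the contraction
principle, without approximating the equation. The bound on $Z$ for Malliavin
regular data uses the Cameron--Martin formula in addition. The argument also
shows that existence holds without any Malliavin regularity of the driver, a
question which those authors left open.
\end{abstract}

\section{Introduction}

\subsection{Quadratic systems of BSDEs}

Given a $d$-dimensional Brownian motion $B$, an $\R^n$-valued terminal condition
$\xi$ and a driver $f=f(t,\omega,y,z)$, we look for adapted processes $Y$ and
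$Z$, with values in $\R^n$ and $(\R^d)^n$, which satisfy the backward stochastic
differential equation (BSDE)
\begin{align}\label{bsde}
  Y=\xi+\int_{\cdot}^T f(\cdot,Y,Z)\,dt-\int_{\cdot}^T Z\,dB .
\end{align}
This problem was solved for Lipschitz drivers by Pardoux and Peng \cite{PP90},
and for $n=1$, bounded $\xi$ and drivers of quadratic growth in $z$ by
Kobylanski \cite{Kob00}. A quadratic system with bounded $\xi$ may have no
solution \cite{FdR11} or several \cite{Wan26}. Positive results therefore rely
on smallness, as in \cite{Tev08}, or on structure, as in the Markovian theory of
\cite{XZ18} and the non-Markovian results of \cite{HT16}, \cite{Luo20} and
\cite{Jac23}.

Jackson and \v{Z}itkovi\'c \cite[Theorem 3.5]{JZ22} treated \emph{triangular}
drivers, for which the local Lipschitz constant of $f^i$ in $z^j$ grows at most
linearly in $|z|$ if $j\le i$, and sublinearly if $j>i$. They assumed the
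a-priori boundedness condition (AB) of \cite{XZ18} and Malliavin regularity of
$f$. Their conclusion is that \eqref{bsde} has a unique solution in
$\sinf\times\bmo$ for each bounded $\xi$, and that $Z$ is bounded if the
Malliavin derivative of $\xi$ is.

Their proof builds on \cite{BE13} and \cite{HR19}. The driver is mollified and
truncated, the terminal condition is regularized, and the resulting Lipschitz
equations are differentiated in the Malliavin sense. To remove the three
approximations, they develop a solvability theory for linear systems with $\bmo$
coefficients, both for bounded and for $L^q$ data. That theory rests in turn on
the properties of exponentials of BMO martingales.

The closest later work we know of is that of Fan, Hu and Tang \cite{FHT25}. They
study scalar quadratic BSDEs with unbounded stochastic parameters, use these to
construct local solutions of systems by contraction, and paste the local
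solutions together under (AB). No Malliavin regularity is needed, but each
component of the driver must satisfy one of three additional growth conditions,
their assumption (B1). The hypotheses of \cite{JZ22} do not imply (B1); see
Section \ref{sec:example}.

\subsection{Our results}

\paragraph{A short proof.}
Theorem \ref{thm:main} below contains \cite[Theorem 3.5]{JZ22} in full. We
deduce it from the usual a-priori bound under (AB) and a single stability
estimate in $\sinf\times\bmo$. The latter comes from applying It\^o's formula to
a logarithm, one row of the system at a time. It is then used three times:
\begin{enumerate}
\item to compare two solutions, which gives uniqueness;
\item to move along the drivers $\lambda f$ from $\lambda=0$ to $\lambda=1$,
which gives existence;
\item to compare the solution with its translate on Wiener space, which bounds
$Z$.
\end{enumerate}
Thus the equation is never truncated, mollified or differentiated, and there is
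no need for $L^q$ estimates or exponentials of BMO martingales. The only
existence result for BSDEs that we take for granted is the martingale
representation theorem.

\paragraph{Existence without Malliavin regularity.}
Malliavin derivatives play no part in the first two steps. Existence and
uniqueness therefore hold for \emph{every} triangular driver satisfying (AB).
This answers the question raised near the end of Section 3 of \cite{JZ22}, to
which \cite{FHT25} gave a partial answer.

\paragraph{Sources of the ideas.}
The a-priori bound and its proof come from \cite{XZ18} and
\cite[Proposition 3.8]{JZ22}. The statement of the stability estimate is
essentially in \cite[Section 3.3]{JZ22}, and the idea of treating the rows in
order, with the terms above the diagonal made small on short intervals, is from
\cite[Section 2]{JZ22}. The scalar estimate behind it is also known, and is
usually proved by a change of measure \cite{BE13}. We use instead a logarithmic
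test function, a device from Moser's work on elliptic equations \cite{Mos61};
see also \cite{CM12} for BSDE proofs of BMO inequalities.

Our continuation lemma is a variant of the classical method of continuity. Its
perturbation step is in the tradition of \cite{Gra50} and \cite{Cam94}, and a
continuation principle for contractions appears in \cite{Gra94}. Continuation is
a familiar tool for forward-backward equations \cite{HP95}, and Tevzadze
\cite{Tev08} solved scalar quadratic BSDEs in finitely many small steps.
Finally, bounds on $Z$ in terms of $D\xi$ appear in \cite{BE13} and \cite{CN14},
and perturbations of the driving path are used to study $Z$ in \cite{MPR17} and
\cite{Nam16}. Our contribution is to show that these elementary tools suffice
for the whole theorem, and in particular that existence follows from stability
and the a-priori bound alone.

\subsection{Structure of the paper}

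After fixing notation, we prove the scalar estimate and the continuation lemma
in Section \ref{sec:tools}. The main theorem is stated and proved in Section
\ref{sec:tri}, and Section \ref{sec:example} gives an example.

\subsection{Notations and preliminaries}

\paragraph{The probabilistic setup.}
The horizon $T$ is finite, $(\sF_t)_{0\le t\le T}$ is the augmented filtration
of $B$, and $\bE_t=\bE[\,\cdot\,|\sF_t]$. Random variables are
$\sF_T$-measurable and processes are progressive. Inequalities between them hold
up to $\bP$-null and $dt\otimes d\bP$-null sets, respectively. The rows of
$z\in(\R^d)^n$ are $z^1,\dots,z^n$, we write $a^\top z=\sum_i a^iz^i$ for
$a\in\R^n$, and $|\cdot|$ is the Euclidean norm.

\paragraph{Constants.}
Any constant may depend on $n$, $d$ and $T$. Further dependence is displayed, as
in $C(K)$, and the value of $C$ may change from line to line.

\paragraph{Spaces of processes.}
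For a deterministic interval $I=[s,t]\subseteq[0,T]$, set
\begin{align*}
  \norm{Y}_{\sinf(I)}=\Big\lVert\sup_{u\in I}|Y_u|\Big\rVert_{\linf},\qquad
  \norm{b}_{\bmoh(I)}=\sup_{u\in I}
    \Big\lVert\bE_u\int_u^t|b_r|\,dr\Big\rVert_{\linf},
\end{align*}
and
\begin{align*}
  \norm{Z}_{\bmo(I)}^2=\big\lVert|Z|^2\big\rVert_{\bmoh(I)},\qquad
  \norm{(Y,Z)}_I=\norm{Y}_{\sinf(I)}+\norm{Z}_{\bmo(I)} .
\end{align*}
We omit $I$ when $I=[0,T]$, and elements of $\sinf$ are continuous. By optional
sampling and path continuity, allowing $u$ to be a stopping time gives the same
norms. The norms increase with $I$ and are subadditive over adjacent intervals.
The space $\bmoh$ is complete, since its absolutely convergent series converge
by monotone convergence. The conditional Cauchy--Schwarz inequality and
Fubini's theorem give, respectively,
\begin{gather}
  \big\lVert|\gamma|\,|Z|\big\rVert_{\bmoh(I)}
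    \le\norm{\gamma}_{\bmo(I)}\norm{Z}_{\bmo(I)},\label{cs}\\
  \bE\Big[\Big(\int_0^T|b|\,dt\Big)^2\Big]
    =2\,\bE\int_0^T|b_u|\,\bE_u\Big[\int_u^T|b_r|\,dr\Big]du
    \le2\norm{b}_{\bmoh}^2.\label{energy}
\end{gather}
We write $\norm{\rho}_{L^{1,\infty}}=\norm{\int_0^T|\rho|\,dt}_{\linf}$, and
$\norm{Z}_{L^{\infty,\infty}}$ for the essential supremum of $|Z|$ on
$[0,T]\times\Omega$. As usual, $D$ is the Malliavin derivative and $\bD^{1,2}$
is the closure of the smooth cylindrical random variables in its $L^2$ graph
norm. The space $\bD^{1,\infty}$ consists of those $X\in\bD^{1,2}$ for which
$\norm{DX}_{\linf}$, the essential supremum of $|D_\theta X(\omega)|$ over
$(\theta,\omega)$, is finite.

\section{A bmo estimate and a continuation lemma}\label{sec:tools}

\subsection{The scalar estimate}

We begin with one real-valued process whose drift is controlled by its
martingale part, with a coefficient in $\bmo$ that need not be small.

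\begin{lemma}\label{lem:scalar}
Let $U$ be a bounded real-valued process with $dU=-g\,dt+V\,dB$ on $I=[s,t]$,
where $\bE\int_I|V|^2\,dt<\infty$. Suppose that
\begin{align*}
  |g|\le\gamma|V|+\beta
\end{align*}
for nonnegative processes $\beta\in\bmoh(I)$ and $\gamma$ with
$\norm{\gamma}_{\bmo(I)}\le\Gamma$. Then
\begin{align*}
  \norm{(U,V)}_I\le
  C(\Gamma)\big(\norm{U_t}_{\linf}+\norm{\beta}_{\bmoh(I)}\big).
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity in $(U,V,g,\beta)$, it suffices to show that
$\norm{(U,V)}_I\le C(\Gamma)$ when both norms on the right are at most $1$. Let
$m=\norm{U}_{\sinf(I)}$. Replacing $U$ by $-U$ if necessary, we may assume that
$m$ is the essential supremum of $U$ on $I\times\Omega$. Then $W=1+m-U$ takes
values in $[1,1+2m]$, has essential infimum $1$, and satisfies $W_t\ge m$. By
It\^o's formula,
\begin{align*}
  d\log W=\Big(\frac{g}{W}-\frac{|V|^2}{2W^2}\Big)dt-\frac{V}{W}\,dB,
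  \qquad\text{where}\quad
  \frac gW\le\gamma^2+\frac{|V|^2}{4W^2}+\beta .
\end{align*}
The stochastic integral is a martingale, so for each $u\in I$,
\begin{align}\label{log}
  \bE_u[\log W_t]+\frac14\,\bE_u\int_u^t\frac{|V|^2}{W^2}\,dr
  \le\log W_u+\Gamma^2+1 .
\end{align}
Dropping the second term gives $m\le e^{\Gamma^2+1}W_u$. Since $W$ has essential
infimum $1$, it follows that $m\le e^{\Gamma^2+1}$. Dropping instead the first
term of \eqref{log}, which is nonnegative, gives
\[
  \norm{V}_{\bmo(I)}^2\le4(1+2m)^2\big(\log(1+2m)+\Gamma^2+1\big).\qedhere
\]
\end{proof}

\subsection{The continuation lemma}

The next statement resembles the Leray--Schauder principle, with a stability
estimate in the place of compactness.

\begin{lemma}\label{lem:cont}
Let $E$ be a Banach space, and let $E_r$ be its closed ball of radius $r$ about
$0$. Given $N:E\to E$, set $F_\lambda(b)=b-\lambda N(b)$. Suppose that there are
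$R,\Lambda>0$ such that, for every $\lambda\in[0,1]$,
\begin{enumerate}
\item[(a)] all zeros of $F_\lambda$ lie in $E_R$, and
\item[(b)] $\norm{N(b)-N(b')}\le\Lambda\norm{F_\lambda(b)-F_\lambda(b')}$ for
all $b,b'\in E_{R+1}$.
\end{enumerate}
Then $N$ has a fixed point.
\end{lemma}

\begin{proof}
Fix an integer $k\ge2\Lambda$. We first show that, for every $\mu\in[0,1]$,
\begin{align}\label{almost}
  \text{if $\norm{F_\mu(\bar b)}\le2^{-k}$ for some $\bar b\in E_R$,
  then $F_\mu$ has a zero.}
\end{align}
Given $\bar b\in E_R$, let $P(\lambda,r)$ be the assertion that for each
$w\in E_r$ there exists $b_w\in E_{R+1}$ with
$F_\lambda(b_w)=F_\lambda(\bar b)+w$. Since $F_0$ is the identity, $P(0,1)$
holds.

Suppose that $P(\lambda,r)$ holds and that $|\lambda'-\lambda|\le1/k$. By (b),
the map
\begin{align*}
  G(w)=(\lambda'-\lambda)\big(N(b_w)-N(\bar b)\big),\qquad w\in E_r,
\end{align*}
is $\frac12$-Lipschitz and vanishes at $0$. For $v\in E_{r/2}$, the map
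$w\mapsto v+G(w)$ is therefore a contraction of $E_r$ into itself, and its fixed
point $w$ satisfies
\begin{align*}
  F_{\lambda'}(b_w)-F_{\lambda'}(\bar b)=w-G(w)=v .
\end{align*}
So $P(\lambda',r/2)$ holds. After $k$ steps of size $\mu/k$ we arrive at
$P(\mu,2^{-k})$, and the choice $w=-F_\mu(\bar b)$ proves \eqref{almost}.

By (b) with $\lambda=0$, the map $N$ is Lipschitz on $E_R$, so its norm there is
at most some $Q>0$. If $\bar b$ is a zero of $F_\lambda$, then $\bar b\in E_R$
by (a), and $\norm{F_\mu(\bar b)}\le Q|\mu-\lambda|$. By \eqref{almost}, $F_\mu$
then has a zero for each $\mu\in[0,1]$ with $|\mu-\lambda|\le2^{-k}/Q$. Starting
from $F_0(0)=0$, we obtain a zero of $F_1$ in finitely many steps.
\end{proof}

\section{Triangular BSDEs}\label{sec:tri}

\subsection{The main result}

By a \textbf{driver} we mean a map
$f:[0,T]\times\Omega\times\R^n\times(\R^d)^n\to\R^n$ which is progressive in
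$(t,\omega)$ and continuous in $(y,z)$. Throughout, $L>0$ is a constant and
$\kappa:[0,\infty)\to[0,\infty)$ is a nondecreasing function with
$\kappa(x)/x\to0$ as $x\to\infty$.

\begin{definition}
Let $f$ be a driver.
\begin{itemize}
\item We call $f$ \textbf{triangular}, and write $f\in\tri(L,\kappa)$, if
$|f(\cdot,0,0)|\le L$ and, for all $i$ and all $y,y',z,z'$,
\begin{align*}
  |f^i(\cdot,y,z)-f^i(\cdot,y',z')|\le{}&L|y-y'|
  +L\big(1+|y|+|y'|+|z|+|z'|\big)\sum_{j\le i}|z^j-z'^j|\\
  &+L\big(1+|y|+|y'|+\kappa(|z|)+\kappa(|z'|)\big)\sum_{j>i}|z^j-z'^j| .
\end{align*}
\item Let $\rho\in L^{1,\infty}$, and let $a_1,\dots,a_M\in\R^n$ be such that
every vector of $\R^n$ is a nonnegative linear combination of them. We say that
$f$ satisfies \textbf{(AB)}, and write $f\in\apb(\rho,\{a_m\})$, if
\begin{align*}
  a_m^\top f(\cdot,y,z)\le\rho+\tfrac12|a_m^\top z|^2
  \quad\text{for all $m$, $y$ and $z$.}
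\end{align*}
\item We write $f\in\mal(L)$ if, for each $(y,z)$ and almost every $t$,
\begin{align*}
  f(t,y,z)\in\bD^{1,2}\quad\text{and}\quad
  \norm{Df(t,y,z)}_{\linf}\le L(1+|z|^2).
\end{align*}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\xi\in\linf$ and $f\in\tri(L,\kappa)\cap\apb(\rho,\{a_m\})$.
\begin{enumerate}
\item There is exactly one solution $(Y,Z)\in\sinf\times\bmo$ of \eqref{bsde},
and
\begin{align*}
  \norm{Y}_{\sinf}+\norm{Z}_{\bmo}\le C(\rho,\{a_m\},\norm{\xi}_{\linf}).
\end{align*}
\item If also $f\in\mal(L)$ and $\xi\in\bD^{1,\infty}$, then
\begin{align*}
  \norm{Z}_{L^{\infty,\infty}}\le
  C(L,\kappa,\rho,\{a_m\},\norm{\xi}_{\linf})\,\big(1+\norm{D\xi}_{\linf}\big).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.5]{JZ22}, both parts require that $Df$ exist, be bounded by
$L$ and be $L$-Lipschitz in $(y,z)$. This implies $f\in\mal(L)$. The definition
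of triangularity there also includes concavity of $\kappa$ and a local Lipschitz
bound for the whole vector $f$, neither of which we need to assume. That theorem
is thus a special case of Theorem \ref{thm:main}.
\end{remark}

\subsection{The a-priori bound and stability}

Condition (AB) enters only through the following proposition.

\begin{proposition}\label{pro:ab}
Let $\xi\in\linf$ and $f\in\apb(\rho,\{a_m\})$. There is a constant
$K_0=K_0(\rho,\{a_m\},\norm{\xi}_{\linf})$ such that $\norm{(Y,Z)}\le K_0$
whenever $\lambda\in[0,1]$ and $(Y,Z)\in\sinf\times\bmo$ solves \eqref{bsde}
with driver $\lambda f$.
\end{proposition}

\begin{proof}
Replacing $\rho$ by $|\rho|$, we may assume that $\rho\ge0$, and then
$\lambda f\in\apb(\rho,\{a_m\})$. For $a\in\{a_m\}$, the bounded process
$X=\exp(2a^\top Y+2\int_0^\cdot\rho\,dt)$ satisfies
\begin{align*}
  dX=2X\big(\rho-\lambda a^\top f(\cdot,Y,Z)+|a^\top Z|^2\big)dt
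  +2X\,a^\top Z\,dB .
\end{align*}
By (AB) the drift is at least $X|a^\top Z|^2$, so
\begin{align}\label{ab}
  X_t+\bE_t\int_t^TX|a^\top Z|^2\,du\le\bE_t[X_T]
  \le\exp\big(2|a|\norm{\xi}_{\linf}+2\norm{\rho}_{L^{1,\infty}}\big).
\end{align}
This bounds each $a_m^\top Y$ from above. The coordinate vectors and their
negatives are nonnegative combinations of the $a_m$, so we obtain a bound on
$\norm{Y}_{\sinf}$, and with it a positive lower bound on $X$. Now \eqref{ab}
bounds each $\norm{a_m^\top Z}_{\bmo}$, and hence $\norm{Z}_{\bmo}$.
\end{proof}

Next we compare two pairs which solve the equation up to errors $\beta$ and
$\beta'$.

\begin{proposition}\label{pro:stab}
Let $f\in\tri(L,\kappa)$ and $J=[t_0,T]$. Suppose that $\norm{(Y,Z)}_J\le K$,
$\norm{(Y',Z')}_J\le K$ and, on $J$,
\begin{align*}
  dY=-\big(f(\cdot,Y,Z)+\beta\big)dt+Z\,dB,\qquad
  dY'=-\big(f(\cdot,Y',Z')+\beta'\big)dt+Z'\,dB,
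\end{align*}
where $\beta,\beta'\in\bmoh(J)$. Then
\begin{align*}
  \norm{(Y-Y',Z-Z')}_J\le C(K,L,\kappa)
  \big(\norm{Y_T-Y_T'}_{\linf}+\norm{\beta-\beta'}_{\bmoh(J)}\big).
\end{align*}
\end{proposition}

\begin{proof}
Set $U=Y-Y'$, $V=Z-Z'$ and
\begin{align*}
  \gamma=L(1+2K+|Z|+|Z'|),\qquad
  \sigma=L\big(1+2K+\kappa(|Z|)+\kappa(|Z'|)\big).
\end{align*}
Then $\norm{\gamma}_{\bmo(J)}\le\Gamma=\Gamma(K,L)$, and
$dU^i=-g^i\,dt+V^i\,dB$ with
\begin{align}\label{rows}
  |g^i|\le\gamma|V^i|+\Big(|\beta-\beta'|+L|U|+\sigma\sum_{j>i}|V^j|
  +\gamma\sum_{j<i}|V^j|\Big).
\end{align}
Given $I=[s,t]\subseteq J$, let $x_i=\norm{(U^i,V^i)}_I$,
$x=x_1+\dots+x_n<\infty$, and
\begin{align*}
  q=\norm{U_t}_{\linf}+\norm{\beta-\beta'}_{\bmoh(J)},\qquad
  \eta=L(t-s)+\norm{\sigma}_{\bmo(I)} .
\end{align*}
By \eqref{rows}, Lemma \ref{lem:scalar} and \eqref{cs},
\begin{align*}
  x_i\le C(\Gamma)\Big(q+\eta x+\Gamma\sum_{j<i}x_j\Big),\qquad1\le i\le n .
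\end{align*}
Induction on $i$ bounds each $x_i$ by a multiple of $q+\eta x$, so that
$x\le C_1(q+\eta x)$ with $C_1=C_1(\Gamma)$.

For each $\varepsilon>0$, the assumptions on $\kappa$ provide
$c=c(\varepsilon,K,L,\kappa)$ with $\sigma\le\varepsilon\gamma+c$. Hence
$\eta\le L(t-s)+\varepsilon\Gamma+c\sqrt{t-s}$. Choosing first $\varepsilon$ and
then $\delta=\delta(K,L,\kappa)>0$, we ensure that $C_1\eta\le\frac12$ whenever
$t-s\le\delta$. For such intervals,
\begin{align*}
  \norm{(U,V)}_{[s,t]}\le x\le
  2C_1\big(\norm{U_t}_{\linf}+\norm{\beta-\beta'}_{\bmoh(J)}\big).
\end{align*}
To finish, divide $J$ into $\lceil T/\delta\rceil$ equal intervals and apply
this inequality to each of them, from right to left.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 1]
Uniqueness is Proposition \ref{pro:stab} with $\beta=\beta'=0$, and the bound is
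Proposition \ref{pro:ab}. For existence, we take the drift as the unknown and
apply Lemma \ref{lem:cont} in the space $E$ of $\R^n$-valued processes in
$\bmoh$.

For $b\in E$, the process $Y^b_t=\bE_t[\xi+\int_t^Tb\,du]$ is bounded. By
\eqref{energy} and martingale representation, there is a square-integrable $Z^b$
with $dY^b=-b\,dt+Z^b\,dB$. Lemma \ref{lem:scalar} with $\gamma=0$, applied to
each component, gives
\begin{align}\label{rep}
  \norm{(Y^b,Z^b)}\le C\big(\norm{\xi}_{\linf}+\norm{b}_E\big).
\end{align}
Since $\kappa$ has at most linear growth, triangularity and \eqref{cs} show that
any two pairs of norm at most $K$ satisfy
\begin{equation}\label{lip}
\begin{aligned}
  \norm{f(\cdot,Y,Z)-f(\cdot,Y',Z')}_E&\le C(K,L,\kappa)\,\norm{(Y-Y',Z-Z')},\\
  \norm{f(\cdot,Y,Z)}_E&\le C(K,L,\kappa).
\end{aligned}
\end{equation}
Thus $N(b)=f(\cdot,Y^b,Z^b)$ defines a map $N:E\to E$. With
$F_\lambda(b)=b-\lambda N(b)$, we have
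\begin{align}\label{resid}
  dY^b=-\big(\lambda f(\cdot,Y^b,Z^b)+F_\lambda(b)\big)dt+Z^b\,dB,
  \qquad Y^b_T=\xi .
\end{align}

We check the hypotheses of Lemma \ref{lem:cont}. Let $\lambda\in[0,1]$. If
$F_\lambda(b)=0$, then $\norm{(Y^b,Z^b)}\le K_0$ by \eqref{resid} and
Proposition \ref{pro:ab}. So \eqref{lip} gives
$\norm{b}_E\le\norm{N(b)}_E\le R$ for some $R=R(K_0,L,\kappa)$, which is (a).

For $b,b'\in E_{R+1}$, the pairs $(Y^b,Z^b)$ and $(Y^{b'},Z^{b'})$ have norm at
most $K=C(\norm{\xi}_{\linf}+R+1)$ by \eqref{rep}. We use \eqref{lip}, and then
apply Proposition \ref{pro:stab} to \eqref{resid} with the driver
$\lambda f\in\tri(L,\kappa)$. This gives
\begin{align*}
  \norm{N(b)-N(b')}_E\le C(K,L,\kappa)\,\norm{(Y^b-Y^{b'},Z^b-Z^{b'})}
  \le\Lambda\norm{F_\lambda(b)-F_\lambda(b')}_E
\end{align*}
with $\Lambda=\Lambda(K,L,\kappa)$, which is (b). Hence $N$ has a fixed point
$b$, and $(Y^b,Z^b)\in\sinf\times\bmo$ solves \eqref{bsde}.
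\end{proof}

\subsection{The bound on \texorpdfstring{$Z$}{Z}}

Up to null sets, the data and the solution are functionals of $B$, so we may now
assume that $B$ is the coordinate process on Wiener space. For deterministic
$h\in L^2([0,T];\R^d)$, write $\norm{h}_1=\int_0^T|h|\,dt$ and
$\tau_hX(\omega)=X(\omega+\int_0^\cdot h\,dt)$. The Cameron--Martin formula
states that, for $X$ bounded or nonnegative,
\begin{align}\label{cm}
  \bE[\tau_hX]=\bE[X\sE_h],\qquad
  \sE_h=\exp\Big(\int_0^Th\,dB-\frac12\int_0^T|h|^2\,dt\Big).
\end{align}
In particular, the shift preserves null sets and convergence in probability, and
the operators $\tau_{rh}:L^2\to L^1$ are bounded uniformly in $r\in[0,1]$. It
follows that both sides of the identity
\begin{align*}
  \tau_hX-X=\int_0^1\tau_{rh}\Big(\int_0^TD_\theta X\,h_\theta\,d\theta\Big)dr
\end{align*}
are continuous maps from $\bD^{1,2}$ to $L^1$. The identity holds for smooth
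cylindrical $X$ by the chain rule, and hence for all $X\in\bD^{1,2}$. This
yields the standard inequality
\begin{align}\label{shift}
  |\tau_hX-X|\le\norm{DX}_{\linf}\norm{h}_1,\qquad X\in\bD^{1,\infty}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
\emph{Step 1: $Y_t$ is Lipschitz under shifts.}
Fix $t$, and let $h$ vanish outside $[0,t]$. The shift leaves the increments of
$B$ after time $t$ unchanged. Therefore $\tau_h$ commutes with $\bE_u$ for
$u\ge t$, because $\bE_u$ integrates out the increments after $u$. It also
commutes with stochastic integration on $[t,T]$, as one sees for simple
integrands and then by passing to the limit in probability. Consequently,
$(Y',Z')=(\tau_hY,\tau_hZ)$ satisfies $\norm{(Y',Z')}_{[t,T]}\le K_0$,
$Y'_T=\tau_h\xi$ and, on $[t,T]$,
\begin{align*}
  dY'=-\big(f(\cdot,Y',Z')+\beta'\big)du+Z'\,dB,\qquad
  \beta'=(\tau_hf-f)(\cdot,Y',Z').
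\end{align*}
Apply \eqref{shift} to $f(u,y,z)$ for rational $(y,z)$, and extend to all
$(y,z)$ by continuity. This gives $|\beta'|\le L(1+|Z'|^2)\norm{h}_1$, so
$\norm{\beta'}_{\bmoh([t,T])}\le L(T+K_0^2)\norm{h}_1$. Proposition
\ref{pro:stab} and \eqref{shift} for $\xi$ now yield
\begin{align}\label{ylip}
  |\tau_hY_t-Y_t|\le A\norm{h}_1,\qquad\text{where }
  A=C(K_0,L,\kappa)\big(1+\norm{D\xi}_{\linf}\big).
\end{align}

\emph{Step 2: every entry $Z^{il}$ of $Z$ is bounded by $A$.}
Let $s<t$, $r>0$ and $h=r1_{[s,t]}e_l$, where $e_l$ is the $l$-th coordinate
vector of $\R^d$. For $H\in\sF_s$ we have $\tau_h1_H=1_H$, so \eqref{cm} and
\eqref{ylip} give
\begin{align*}
  \big|\bE[1_HY^i_t(\sE_h-1)]\big|=\big|\bE[1_H(\tau_hY_t^i-Y_t^i)]\big|
  \le Ar(t-s)\,\bP[H].
\end{align*}
As $r\downarrow0$, $(\sE_h-1)/r\to B^l_t-B^l_s$ in $L^1$. Since $Y$ is bounded
and $H$ is arbitrary, we obtain $|\bE_s[Y^i_t(B_t^l-B_s^l)]|\le A(t-s)$.
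Substitute $Y_t=Y_s-\int_s^tb\,du+\int_s^tZ\,dB$, where
$b=f(\cdot,Y,Z)\in\bmoh$, and use the It\^o isometry to get
\begin{align}\label{avg}
  \Big|\bE_s\int_s^tZ^{il}\,du\Big|
  \le A(t-s)+\bE_s\Big[|B_t-B_s|\int_s^t|b|\,du\Big].
\end{align}
Divide $[0,T]$ into $2^k$ equal intervals, and let $\zeta^k$ be the process
equal to $(t-s)^{-1}\bE_s\int_s^tZ^{il}\,du$ on each such interval $(s,t]$. It
is the orthogonal projection of $Z^{il}$, in $L^2(dt\otimes d\bP)$, onto the
adapted step processes of this partition. These subspaces increase with $k$ and
their union is dense among the square-integrable progressive processes, so
$\zeta^k\to Z^{il}$ in $L^2(dt\otimes d\bP)$. Summing \eqref{avg} over the
partition gives
\begin{align*}
  \bE\int_0^T(|\zeta^k|-A)^+\,du
  \le\bE\Big[\sup_{|t-s|\le2^{-k}T}|B_t-B_s|\,\int_0^T|b|\,du\Big].
\end{align*}
The supremum tends to $0$ in $L^2$ by dominated convergence, and
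$\int_0^T|b|\,du\in L^2$ by \eqref{energy}. Letting $k\to\infty$, we conclude
that $|Z^{il}|\le A$. Thus $\norm{Z}_{L^{\infty,\infty}}\le\sqrt{nd}\,A$.
\end{proof}

\section{A triangular example}\label{sec:example}

We close with a driver which separates our hypotheses from the earlier ones. Let
$n=2$ and $d=1$, let $c$ be any progressive process with values in $[0,1]$, and
set
\begin{align*}
  f^1(t,z)=\tfrac12|z^1|^2+\sin(z^2),\qquad
  f^2(t,z)=\tfrac12c_t\big(|z^2|^2-|z^1+z^2|^2\big).
\end{align*}
Since $f^1$ is Lipschitz in $z^2$, this driver is triangular with $\kappa=0$.
Moreover,
\begin{align*}
  f^1\le1+\tfrac12|z^1|^2,\qquad f^2\le\tfrac12|z^2|^2,\qquad
  -f^1-f^2\le1+\tfrac12|z^1+z^2|^2,
\end{align*}
so (AB) holds with $\rho=1$ and the vectors $(1,0)$, $(0,1)$ and $(-1,-1)$. By
Theorem \ref{thm:main}, the system has a unique solution in $\sinf\times\bmo$
for every bounded $\xi$.

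Where $c=1$, we have $f^2=-\frac12|z^1|^2-z^1z^2$. The three alternatives in
assumption (B1) of \cite{FHT25} would imply, respectively, that $|f^2|$ grows
quadratically in $z^2$ when $z^1=0$, that $f^2$ is bounded in $z^1$ when
$z^2=0$, or that $f^2$ grows at most linearly in $z^2$ at a rate independent of
$z^1$. None of these is true. Hence the choice $c\equiv1$ satisfies the
hypotheses of \cite[Theorem 3.5]{JZ22} but violates (B1). The choice
$c_t=1_{\{B_t>0\}}$ violates both (B1) and Malliavin regularity, because
$c_t\notin\bD^{1,2}$ for $t>0$.

\end{document}
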